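\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\sph}{\widehat{\mathbb C}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Ree}{\operatorname{Re}}
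\newcommand{\tr}{\operatorname{tr}}

\title{On scalar and complete spectral constants:\\
  a spectral set need not be a complete \(K\)-spectral set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Douglas and Paulsen showed that an operator with a finitely connected
spectral set \(X\) is similar to one with a normal
\(\partial X\)-dilation.  We prove that this fails for general compact
planar sets, even for compact operators.  We also determine, within a
factor of two, the best similarity constant for sets whose complement
has \(n\) components: it lies between \(\sqrt{n/2}\) and
\(\sqrt{2n-1}\).  The upper bound holds for all unital contractive
linear maps on \(R(X)\).  It comes from a dilation theorem that
characterises spectral sets bounded by \(n\) curves in terms of \(n\)
commuting normal operators.  The lower bound is obtained by
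transplanting examples of Parrott's type to domains with small holes.
\end{abstract}

\medskip
\noindent\textit{2020 Mathematics Subject Classification.}
Primary 47A25; Secondary 47A20, 46L07, 46J10.

\noindent\textit{Keywords.}
Spectral set, completely bounded map, rational dilation, similarity,
multiply connected domain.

\section{Introduction}

Let \(X\subset\CC\) be compact, and let \(T\) be a bounded operator on a
complex Hilbert space \(\HH\) with \(\sigma(T)\subset X\).  One calls
\(X\) a \emph{\(K\)-spectral set} for \(T\) if
\begin{equation}
 \norm{F(T)}\leq K\norm{F}_X,
 \qquad\text{where } \norm{F}_X=\sup_{z\in X}\norm{F(z)},
 \label{eq:spectral}
\end{equation}
for all scalar rational functions \(F\) with poles off \(X\), and a
\emph{complete \(K\)-spectral set} if \eqref{eq:spectral} holds for
matrix-valued rational functions of every size.  The prefix is omitted
when \(K=1\).  We write \(K_\cb(X,T)\in[1,\infty]\) for the best
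constant in the matrix-valued inequality.  By theorems of Arveson and
Paulsen \cite[Chapters~7 and~9]{PaulsenBook}, \(K_\cb(X,T)\leq K\)
exactly when there is an invertible \(S\) with
\(\norm{S}\norm{S^{-1}}\leq K\) such that \(S^{-1}TS\) has a
\emph{normal \(\partial X\)-dilation}.  This means that
\(f(S^{-1}TS)=V^*f(N)V\) for all rational \(f\) with poles off \(X\),
where \(V\) is an isometry and \(N\) is normal with spectrum in
\(\partial X\).

The difference between the two inequalities has been prominent in the
recent work on the numerical range.  Crouzeix's conjecture was proved in
scalar form by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}.
The complete form needed other arguments, found by OpenAI \cite{OpenAI}
and extended to further domains by Putinar and Tsikalas \cite{PT}.  On
the abstract side, Badea, O'Loughlin, and Virtanen \cite{BOV} confirmed
a conjecture of Clou\^atre, Ostermann, and Ransford \cite{COR}: if
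\(\theta\) is a bounded unital homomorphism from a uniform algebra into
\(B(\HH)\), if \(\alpha\) is a bounded unital antilinear map of the
algebra into itself, and if
\begin{equation}
 \Phi(h)=\tfrac12\bigl(\theta(h)+\theta(\alpha(h))^*\bigr)
 \label{eq:symmetrised}
\end{equation}
is contractive, then \(\norm{\theta}\leq2\).  Both the hypothesis and
the conclusion are scalar.  It is natural to ask how much a scalar
contractivity assumption says about matrix-valued functions.

For spectral sets this question is classical.  If \(\CC\setminus X\) is
connected, a spectral set is a complete spectral set, by the
Berger--Foia\c{s}--Lebow extension of Sz.-Nagy's dilation theorem
\cite[Chapter~4]{PaulsenBook}.  Agler proved the same for an annulus
\cite{Agler}.  The statement fails for triply connected domains, as was
shown by Agler, Harland, and Raphael \cite{AHR} with the help of machine
computation, and by Dritschel and McCullough \cite{DM}.  It survives up
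to similarity, however.  Douglas and Paulsen \cite{DP} proved that a
spectral set whose complement has finitely many components, say \(n\),
is a complete \(K\)-spectral set for some \(K\).  Their method, a
finite-rank correction of a positive map, leads to a bound linear in
\(n\).  See \cite[Chapter~11]{PaulsenBook} and \cite{BB} for accounts of
this subject.

Their theorem leaves open whether \emph{every} spectral set is a
complete \(K\)-spectral set for some \(K\).  Pisier's solution of the
Halmos problem \cite{Pisier} does not decide this, since in his example
the disc is \(K\)-spectral only for \(K>1\).  To our knowledge the
question has remained unanswered.  We answer it in the negative, and we
show that the optimal constant for \(n\) complementary components is of
order \(\sqrt n\).  Along the way we obtain a dilation theorem which
remains valid on multiply connected domains.

Several ingredients have earlier sources.  As in \cite{BOV}, we pass
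from contractivity to positivity of real parts, and then to a dilation
of Herglotz--Naimark type.  The weights used in our dilation come from
the classical description of positive harmonic functions with
single-valued conjugate and one pole on each boundary curve, which is
central to \cite{AHR,DM}.  We write them as cofactors, as in the Markov
chain tree theorem, and exploit the resulting multilinearity.  The lower
bound starts from Parrott's example \cite{Parrott}, in the quantitative
form studied by Paulsen \cite{Paulsen92}; the estimate for
anticommuting matrices used below is standard in that setting.  The
degeneration of an annulus to two discs joined at a point was used by
Pascoe \cite{Pascoe} for another spectral constant; see also
\cite{Tsikalas} for domains with several holes.

\section{The dilation theorem and the square-root bound}

We denote by \(R(X)\) the closure in \(C(X)\) of the rational functions
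with poles off \(X\).  For a linear map \(\Phi:R(X)\to B(\HH)\), let
\(\Phi_m\) be its entrywise action on \(m\times m\) matrices, and put
\(\norm{\Phi}_\cb=\sup_m\norm{\Phi_m}\).  The open unit disc is \(\DD\)
and the Riemann sphere is \(\sph\).

\begin{theorem}[Failure of dilation up to similarity]
\label{thm:counterexample}
There are open discs \(D_1,D_2,\ldots\) with pairwise disjoint closures
in \(\DD\), centred on the positive real axis and shrinking to \(0\),
and a compact operator \(T\) on a separable Hilbert space, such that
\[
 X=\overline\DD\setminus\bigcup_{k\geq1}D_k
\]
is a spectral set for \(T\) and \(K_\cb(X,T)=\infty\).  In particular,
no operator similar to \(T\) has a normal \(\partial X\)-dilation.
\end{theorem}

The next theorem is the quantitative counterpart.

\begin{theorem}[Square-root bound]
\label{thm:sqrt}
Let \(n\geq1\).
\begin{enumerate}
\item[\textup{(a)}] If \(X\subset\CC\) is compact and \(\CC\setminus X\)
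has \(n\) components, then every unital contractive linear map
\(\Phi:R(X)\to B(\HH)\) satisfies
\[
 \norm{\Phi}_\cb\leq\sqrt{2n-1}.
\]
In particular, \(K_\cb(X,T)\leq\sqrt{2n-1}\) whenever \(X\) is a
spectral set for \(T\).
\item[\textup{(b)}] For every \(K<\sqrt{n/2}\) there are a domain
bounded by \(n\) disjoint circles, with compact closure
\(X\subset\CC\), and a matrix \(T\), such that \(X\) is a spectral set
for \(T\) and \(K_\cb(X,T)>K\).
\end{enumerate}
\end{theorem}

Part (a) rests on a dilation theorem.  Let \(\Omega\subset\CC\) be a
bounded domain whose boundary \(\Gamma\) consists of disjoint analytic
Jordan curves \(\Gamma_1,\ldots,\Gamma_n\).  Let \(\omega_k\) be the
harmonic function on \(\Omega\) equal to \(1\) on \(\Gamma_k\) and to
\(0\) on the other curves.  Define real measures on \(\Gamma\) by
\(d\nu_k=\partial_{\mathbf n}\omega_k\,ds\), where \(\mathbf n\) is the
outer normal, and put
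\[
 \Delta(u)=
 \frac{\det\bigl[\int_{\Gamma_j}u\,d\nu_k\bigr]_{j,k=1}^{n-1}}
      {\det\bigl[\nu_k(\Gamma_j)\bigr]_{j,k=1}^{n-1}},
 \qquad u\in C(\Gamma).
\]
The denominator is positive, as we recall in the next section.  Empty
determinants are equal to \(1\).

\begin{theorem}[Dilation on multiply connected domains]
\label{thm:dilation}
Let \(T\in B(\HH)\) with \(\sigma(T)\subset\Ob\).  Then \(\Ob\) is a
spectral set for \(T\) if and only if there are an isometry
\(V:\HH\to\KK\) and commuting normal operators \(N_1,\ldots,N_n\) on a
Hilbert space \(\KK\), with \(\sigma(N_j)\subset\Gamma_j\), such that
\begin{equation}
 V^*u(N_1)\cdots u(N_n)V=\Delta(u)\bigl(f(T)+g(T)^*\bigr),
 \qquad u=f+\overline g,
 \label{eq:dilation}
\end{equation}
for all rational functions \(f,g\) with poles off \(\Ob\).
\end{theorem}

For \(n=1\), formula \eqref{eq:dilation} says that \(N_1\) is a normal
\(\Gamma\)-dilation of \(T\).  Finally, since
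Theorem~\ref{thm:sqrt}(a) concerns linear maps, it applies under the
hypotheses of \cite{BOV}.

\begin{corollary}
\label{cor:abstract}
Let \(\theta:R(X)\to B(\HH)\) be a bounded unital homomorphism and
\(\alpha:R(X)\to R(X)\) a bounded unital antilinear map, and suppose
that the map \eqref{eq:symmetrised} is contractive.  If
\(\CC\setminus X\) has \(n\) components, then
\[
 \norm{\theta}_\cb\leq\sqrt{2n-1}+\sqrt{2n-1+\norm{\alpha}}.
\]
For \(\norm{\alpha}=1\) the order \(\sqrt n\) is optimal, and for
general \(X\) the map \(\theta\) need not be completely bounded.
\end{corollary}

\section{Proof of the dilation theorem and of the upper bound}

Contractivity will enter only through the following well-known fact.

\begin{lemma}[{\cite[Theorem~3.1]{BOV}}]
\label{lem:positive}
A unital contractive linear map \(\Phi\) from a uniform algebra into
\(B(\HH)\) \emph{preserves positive real parts}: if \(\Ree h\geq0\),
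then \(\Ree\Phi(h)\geq0\).
\end{lemma}

We also need some classical function theory on \(\Omega\).  Each
\(\omega_k\) extends harmonically across \(\Gamma\), so
\(\varphi_k=2\,\partial\omega_k/\partial z\) is holomorphic near
\(\Ob\).  As \(\omega_k\) is locally constant on \(\Gamma\), we have
\(\varphi_k\,dz=i\,d\nu_k\) along the positively oriented boundary.
Put
\[
 \cS=\Bigl\{u\in C(\Gamma):\int_\Gamma u\,d\nu_k=0
 \text{ for }1\leq k\leq n\Bigr\}.
\]
This space is closed under conjugation, and contains \(R(\Ob)\) by
Cauchy's theorem.

\begin{lemma}
\label{lem:density}
The functions \(\Ree h\), with \(h\in R(\Ob)\), are dense in the space
of real functions in \(\cS\).
\end{lemma}

\begin{proof}
Real-analytic functions are dense in \(C(\Gamma)\), and \(\cS\) is
closed and of finite codimension.  It therefore suffices to consider a
real-valued, real-analytic \(u\in\cS\).  By reflection, its harmonic
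extension, still denoted by \(u\), is harmonic near \(\Ob\).  Green's
formula gives
\[
 \int_{\Gamma_k}\partial_{\mathbf n}u\,ds
 =\int_\Gamma\omega_k\,\partial_{\mathbf n}u\,ds
 =\int_\Gamma u\,d\nu_k=0.
\]
Thus \(u=\Ree h\) with \(h\) holomorphic near \(\Ob\), and
\(h\in R(\Ob)\) by Runge's theorem.
\end{proof}

For \(u\in C(\Gamma)\), let \(L(u)\) be the \(n\times n\) matrix with
entries
\[
 L(u)_{jk}=\int_{\Gamma_j}u\,d\nu_k,
\]
and let \(L_0(u)\) be obtained by deleting its last row and column.  For
\(f\in R(\Ob)\), Stokes' theorem gives
\begin{equation}
 L(f)_{jk}
 =-i\int_\Gamma\omega_jf\varphi_k\,dz
 =\int_\Omega f\varphi_k\overline{\varphi_j}\,dA,
 \label{eq:stokes}
\end{equation}
where \(dA\) is area measure.  In particular, \(L_0(1)\) is a real Gram
matrix.  It is positive definite: if \(\sum_{k<n}c_k\varphi_k=0\) with
real \(c_k\), then \(\sum_{k<n}c_k\omega_k\) is constant and vanishes on
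\(\Gamma_n\), so all \(c_k\) are zero.  Define
\[
 M(u)=L_0(1)^{-1/2}L_0(u)L_0(1)^{-1/2}.
\]
Then \(M\) is linear, \(M(1)=I\), \(\det M(u)=\Delta(u)\), and
\(M(\overline u)\) is the entrywise conjugate of \(M(u)\).  By
\eqref{eq:stokes}, the functions
\(e_k=\sum_{l<n}(L_0(1)^{-1/2})_{lk}\varphi_l\), \(1\leq k\leq n-1\),
are orthonormal in \(L^2(\Omega)\), and
\begin{equation}
 M(f)_{jk}=\int_\Omega fe_k\overline{e_j}\,dA,
 \qquad f\in R(\Ob).
 \label{eq:compression}
\end{equation}

The next lemma rescales a function on each boundary curve so as to bring
it into \(\cS\).  We identify \(u\in C(\Gamma)\) with the tuple
\((u_1,\ldots,u_n)\) of its restrictions to the curves.

\begin{lemma}[Multilinear removal of periods]
\label{lem:multilinear}
There is a continuous \(n\)-linear map
\[
 W:C(\Gamma_1)\times\cdots\times C(\Gamma_n)\longrightarrow\cS
\]
such that \(W(u)\geq0\) when \(u\geq0\), and \(W(u)=\Delta(u)u\) when
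\(u\in\cS\).
\end{lemma}

\begin{proof}
Let \(\pi_j(u)\) be the minor of \(L(u)\) obtained by deleting row \(j\)
and column \(j\), and set
\[
 W(u)=\frac{\pi_j(u)}{\det L_0(1)}\,u_j\quad\text{on }\Gamma_j.
\]
Row \(l\) of \(L(u)\) depends only on \(u_l\), and does so linearly.
Hence \(\pi_j(u)\) is linear in each \(u_l\) with \(l\neq j\) and does
not depend on \(u_j\).  So \(W\) is \(n\)-linear and continuous.

Since \(\sum_k\nu_k=0\), every row of \(L(u)\) has sum zero.
Consequently \(\det L(u)=0\), and all the cofactors of row \(j\) are
equal to \(\pi_j(u)\).  Expansion along column \(k\) gives
\[
 \sum_j\pi_j(u)L(u)_{jk}=0,
\]
which says that \(W(u)\in\cS\).  If \(u\in\cS\), every column of
\(L(u)\) has sum zero as well.  All cofactors are then equal to
\(\det L_0(u)\), and \(W(u)=\Delta(u)u\).

Now let \(u\geq0\).  For \(j\neq k\), the nonnegative function
\(\omega_k\) vanishes on \(\Gamma_j\), so \(\nu_k\leq0\) there.  Thus
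\(L(u)_{jk}\leq0\) and \(L(u)_{jj}=\sum_{k\neq j}|L(u)_{jk}|\).  By
Gershgorin's theorem, every principal submatrix of \(L(u)\) has its
eigenvalues in the closed right half-plane.  Being real, it has
nonnegative determinant.  Hence \(W(u)\geq0\).
\end{proof}

We prove the dilation formula for maps that need not be unital, since
this will allow us to treat disconnected sets.

\begin{theorem}[Herglotz--Naimark dilation on \(\Omega\)]
\label{thm:herglotz}
Let \(\Phi:R(\Ob)\to B(\HH)\) be a linear map that preserves positive
real parts.  Then \(\Phi\) extends to a positive linear map on \(\cS\).
Moreover, there are a bounded operator \(V:\HH\to\KK\) and commuting
normal operators \(N_j\) on \(\KK\), with
\(\sigma(N_j)\subset\Gamma_j\), such that
\begin{equation}
 V^*u(N_1)\cdots u(N_n)V=\Delta(u)\Phi(u),
 \qquad u\in\cS.
 \label{eq:herglotz}
\end{equation}
In particular, \(V^*V=\Phi(1)\).
\end{theorem}

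\begin{proof}
The hypothesis, applied to the constants \(1\) and \(\pm i\), gives
\(\Phi(1)\geq0\).  Applied to \(\norm{\Ree h}_\Gamma\pm h\), it shows
that \(\norm{\Ree\Phi(h)}\leq\norm{\Phi(1)}\norm{\Ree h}_\Gamma\).  So
\(\Ree h\mapsto\Ree\Phi(h)\) is well defined and bounded.  By
Lemma~\ref{lem:density} and complexification, it extends to a bounded
linear map on \(\cS\), which agrees with \(\Phi\) on \(R(\Ob)\).  The
extension is positive, because a nonnegative element of \(\cS\) is a
uniform limit of functions \(\Ree h\) that are positive on \(\Gamma\),
and hence on \(\Ob\).

Let \(Y=\Gamma_1\times\cdots\times\Gamma_n\).  On the algebraic tensor
product of the spaces \(C(\Gamma_j)\), a dense unital \(*\)-subalgebra
of \(C(Y)\), define a linear map by
\[
 \Psi(u_1\otimes\cdots\otimes u_n)=\Phi\bigl(W(u_1,\ldots,u_n)\bigr).
\]
We claim that \(\Psi\) is positive.  Let \(G\geq0\) be a finite sum of
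elementary tensors.  On each \(\Gamma_j\), take a finite continuous
partition of unity \((\chi_{j,i})_i\), and points \(\zeta_{j,i}\) in the
supports.  As the diameters of the supports tend to zero,
\(\sum_iv(\zeta_{j,i})\chi_{j,i}\) tends uniformly to \(v\) for every
\(v\in C(\Gamma_j)\).  Apply this to each factor of each term of \(G\).
By the continuity of \(W\), the operator \(\Psi(G)\) is the limit of
\[
 \sum_{i_1,\ldots,i_n}G(\zeta_{1,i_1},\ldots,\zeta_{n,i_n})\,
 \Phi\bigl(W(\chi_{1,i_1},\ldots,\chi_{n,i_n})\bigr),
\]
and these sums are positive by Lemma~\ref{lem:multilinear}.  This proves
the claim.

It follows that \(\Psi\) is bounded and extends to a positive map on
\(C(Y)\).  By Naimark's theorem \cite[Chapter~4]{PaulsenBook},
\(\Psi=V^*\rho(\,\cdot\,)V\) for a unital \(*\)-representation \(\rho\)
of \(C(Y)\) and a bounded operator \(V\).  Let \(N_j\) be the image
under \(\rho\) of the \(j\)th coordinate function.  For \(u\in\cS\), the
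left side of \eqref{eq:herglotz} equals
\(\Phi(W(u))=\Delta(u)\Phi(u)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
If \(\Ob\) is a spectral set, apply Lemma~\ref{lem:positive} and
Theorem~\ref{thm:herglotz} to the functional calculus of \(T\).  Its
positive extension sends \(f+\overline g\) to \(f(T)+g(T)^*\).

Conversely, assume \eqref{eq:dilation}.  Let \(f\) be rational with
\(\norm{f}_{\Ob}<1\), and put \(h=(1+f)/(1-f)\) and \(u=\Ree h>0\).
Then
\[
 \Delta(u+s)\bigl(\Ree h(T)+sI\bigr)\geq0,
 \qquad s\geq0.
\]
The monic polynomial \(\Delta(u+s)=\det(M(u)+sI)\) is nonnegative for
\(s\geq0\) by Lemma~\ref{lem:multilinear}, so it is positive for all
small \(s>0\).  Hence \(\Ree h(T)\geq0\), and
\(f(T)=(h(T)-I)(h(T)+I)^{-1}\) is a contraction.
\end{proof}

The square root appears when \eqref{eq:herglotz} is expanded to second
order at \(u=1\).

\begin{theorem}[Variance estimate]
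\label{thm:variance}
Let \(\Phi\) and \(V\) be as in Theorem~\ref{thm:herglotz}, and write
\(V_m=I_m\otimes V\).  If \(F\in M_m(R(\Ob))\) and
\(\norm{F}_{\Ob}\leq1\), then
\[
 |\ip{\Phi_m(F)x}{y}|\leq\sqrt{2n-1}\,\norm{V_mx}\norm{V_my},
 \qquad x,y\in\HH^m.
\]
\end{theorem}

\begin{proof}
For \(u\in C(\Gamma)\), put
\[
 \Sigma(u)=\sum_{j=1}^nu(N_j),\qquad
 \tau(u)=\tr M(u),\qquad
 E(u)=\Sigma(u)-\tau(u)I.
\]
Note that \(E(\overline u)=E(u)^*\).  Let \(u,v\in\cS\).  Formula
\eqref{eq:herglotz} for the function \(1+su+tv\) reads
\[
 V^*\prod_{j=1}^n\bigl(I+su(N_j)+tv(N_j)\bigr)V
 =\det\bigl(I+sM(u)+tM(v)\bigr)\bigl(V^*V+s\Phi(u)+t\Phi(v)\bigr).
\]
The coefficients of \(s\) and of \(st\) give
\begin{align*}
 V^*\Sigma(u)V&=\tau(u)V^*V+\Phi(u),\\
 V^*\bigl(\Sigma(u)\Sigma(v)-\Sigma(uv)\bigr)V
 &=\bigl(\tau(u)\tau(v)-\tr(M(u)M(v))\bigr)V^*V\\
 &\qquad+\tau(u)\Phi(v)+\tau(v)\Phi(u).
\end{align*}
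In terms of \(E\), these identities become
\begin{align}
 V^*E(u)V&=\Phi(u),
 \label{eq:first-moment}\\
 V^*E(u)E(v)V&=V^*\Sigma(uv)V-\tr\bigl(M(u)M(v)\bigr)V^*V.
 \label{eq:second-moment}
\end{align}

Write \(F=[f_{ab}]\), and define \(m\times m\) matrices
\[
 F_{jk}=\int_\Omega Fe_k\overline{e_j}\,dA,
 \qquad
 Q=\sum_{j,k=1}^{n-1}F_{jk}^*F_{kj}.
\]
By \eqref{eq:compression},
\(Q_{ab}=\sum_c\tr\bigl(M(\overline{f_{ca}})M(f_{cb})\bigr)\).  Taking
\(u=\overline{f_{ca}}\) and \(v=f_{cb}\) in \eqref{eq:second-moment} and
summing over \(c\), we obtain
\begin{equation}
 V_m^*E_m(F)^*E_m(F)V_m=V_m^*\Sigma_m(F^*F)V_m-Q\otimes V^*V.
 \label{eq:matrix-variance}
\end{equation}
Since \(F^*F\leq I\) on \(\Gamma\), we have \(\Sigma_m(F^*F)\leq nI\).
For \(\xi\in\CC^m\) and each \(k\), Bessel's inequality gives
\[
 \sum_j\norm{F_{jk}\xi}^2
 \leq\int_\Omega\norm{F\xi}^2|e_k|^2\,dA\leq\norm{\xi}^2.
\]
The matrix \(Q\) is self-adjoint, and the Cauchy--Schwarz inequality
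yields
\[
 |\ip{Q\xi}{\xi}|
 \leq\sum_{j,k}\norm{F_{kj}\xi}\norm{F_{jk}\xi}
 \leq\sum_{j,k}\norm{F_{jk}\xi}^2\leq(n-1)\norm{\xi}^2.
\]
So \eqref{eq:matrix-variance} implies
\(\norm{E_m(F)V_mx}^2\leq(2n-1)\norm{V_mx}^2\).  By
\eqref{eq:first-moment},
\(\ip{\Phi_m(F)x}{y}=\ip{E_m(F)V_mx}{V_my}\), and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}\textup{(a)}]
Let \(F\) be an \(m\times m\) rational matrix function with poles off
\(X\) and \(\norm{F}_X<1\).  Let \(Z\subset\sph\) consist of \(\infty\),
the poles of \(F\), and the points where \(\norm{F}\geq1\).  This is a
compact set disjoint from \(X\).  In each component \(U_j\) of
\(\sph\setminus X\), choose a nonempty connected open set \(G_j\),
bounded by finitely many disjoint analytic Jordan curves, such that
\[
 Z\cap U_j\subset G_j\subset\overline{G_j}\subset U_j.
\]
The set \(\sph\setminus\bigcup_jG_j\) contains \(X\), and
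\(\norm{F}\leq1\) on it.  It is a finite disjoint union of closures of
bounded domains \(\Omega_i\) with analytic boundary.  Being connected,
each \(G_j\) lies in a single component of
\(\sph\setminus\overline{\Omega_i}\), and so contributes at most one
boundary curve to \(\Omega_i\).  Thus \(\Omega_i\) has at most \(n\)
boundary curves.

For \(h\in R(\overline{\Omega_i})\), extend \(h\) by zero to the other
domains and restrict it to \(X\).  By Runge's theorem the result lies in
\(R(X)\); let \(\Phi^{(i)}(h)\) be its image under \(\Phi\).  By
Lemma~\ref{lem:positive}, each \(\Phi^{(i)}\) preserves positive real
parts.  The operators \(V^{(i)}\) given by Theorem~\ref{thm:herglotz}
satisfy \(\sum_i(V^{(i)})^*V^{(i)}=\Phi(1)=I\).
Theorem~\ref{thm:variance} now gives
\[
 |\ip{\Phi_m(F)x}{y}|
 \leq\sqrt{2n-1}\sum_i\bigl\|V^{(i)}_mx\bigr\|\,\bigl\|V^{(i)}_my\bigr\|
 \leq\sqrt{2n-1}\,\norm{x}\norm{y}.
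\]
Such functions \(F\) are dense in the unit ball of \(M_m(R(X))\), which
completes the proof.
\end{proof}

\section{Proof of the lower bounds}

In this section we allow \(X\) to be a proper closed subset of \(\sph\);
the definitions of the introduction apply unchanged.  We use a standard
reduction, which goes back to Williams \cite{Williams}.

\begin{lemma}
\label{lem:one-point}
Let \(\sigma(T)\subset X\) and \(p\in X\).  If
\(\norm{f(T)}\leq\norm{f}_X\) for all rational \(f\) with poles off
\(X\) and \(f(p)=0\), then \(X\) is a spectral set for \(T\).
\end{lemma}

\begin{proof}
Let \(f\) be rational with \(\norm{f}_X<1\), and choose an automorphism
\(b\) of \(\DD\) with \(b(f(p))=0\).  Then \((b\circ f)(T)\) is a
contraction.  By von Neumann's inequality, so is its image \(f(T)\)
under \(b^{-1}\).
\end{proof}

Away from \(n\) holes of radius \(\eps\), a bounded holomorphic function
is a constant plus a term of order \(\eps\) with \(n\) bounded
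coefficients.  Products of two such terms are of order \(\eps^2\).  For
small \(\eps\), multiplicativity therefore places almost no restriction
on how a homomorphism acts on these coefficients.

\begin{theorem}[Small holes]
\label{thm:small-holes}
Let \(a_1,\ldots,a_n\) be distinct nonzero complex numbers, let
\(0<t\leq1\), and let \(K<t\sqrt{n/2}\).  Put
\[
 X_\eps=\sph\setminus\bigcup_{j=1}^n\{z:|z-a_j|<\eps\}.
\]
For every sufficiently small \(\eps>0\) there is a nilpotent matrix
\(T\) such that \(K_\cb(X_\eps,T)>K\) and
\begin{equation}
 \norm{f(T)}\leq t\norm{f}_{X_\eps}
 \label{eq:margin}
\end{equation}
for all rational \(f\) with poles off \(X_\eps\) and \(f(0)=0\).
\end{theorem}

\begin{proof}
Choose \(0<\eta<1\) so that
\[
 s=\frac{(1-\eta)t}{\sqrt{(2+\eta)n}}
\]
satisfies \(sn>K\).  Fix anticommuting self-adjoint unitary matrices
\(\gamma_1,\ldots,\gamma_n\), of some size \(m\).  For
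\(A=\sum_jc_j\gamma_j\) we have \(A^*A+AA^*=2\sum_j|c_j|^2I\), and
therefore
\begin{equation}
 \Bigl\|\sum_jc_j\gamma_j\Bigr\|^2\leq2\sum_j|c_j|^2.
 \label{eq:clifford}
\end{equation}
Below, \(C\) denotes constants that may depend on these choices and on
the \(a_j\), but not on \(\eps\) or \(f\).  We take \(\eps\) so small
that the closed holes are disjoint and \(\eps\leq r/2\), where
\(r=\frac12\min_j|a_j|\).

\smallskip
\emph{Taylor polynomials.}
For \(f\) holomorphic near \(0\), let \([f]\) be the class of its Taylor
series in \(\CC[z]/(z^{n+1})\).  This algebra is \(\CC1\oplus\cJ\),
where \(\cJ\) is the ideal generated by \([z]\).  Put
\[
 g_j(z)=\frac1{z-a_j}+\frac1{a_j}=-\sum_{k\geq1}a_j^{-k-1}z^k.
\]
By the Vandermonde determinant, \([g_1],\ldots,[g_n]\) is a basis of
\(\cJ\).

Let \(f\) be rational with poles off \(X_\eps\), with
\(\norm{f}_{X_\eps}\leq1\) and \(f(0)=0\).  Grouping its principal parts
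according to the holes, we can write
\[
 f(z)=f(\infty)+\sum_{j=1}^n\sum_{k\geq1}
 c_{jk}\Bigl(\frac{\eps}{z-a_j}\Bigr)^k,
 \qquad z\in X_\eps.
\]
Here \(c_{jk}\) is the Fourier coefficient of index \(-k\) of \(f\) on
the circle \(|z-a_j|=\eps\), so \(|c_{jk}|\leq1\).  On the disc
\(|z|\leq r\), the terms with \(k\geq2\) contribute at most
\(2n\eps^2/r^2\).  Cauchy's estimates on that disc give
\begin{equation}
 [f]=\eps\sum_{j=1}^nc_j[g_j],
 \qquad |c_j|\leq|c_{j1}|+C\eps\leq1+C\eps.
 \label{eq:jet}
\end{equation}

\smallskip
\emph{The operator.}
Let
\[
 \HH=\bigl(\CC[z]/(z^{n+1})\bigr)\otimes\CC^m
 =\CC^m\oplus(\cJ\otimes\CC^m).
\]
Declare the two summands orthogonal.  Give the first its usual norm, and
the second the Hilbert space norm
\begin{equation}
 \Bigl\|\sum_j[g_j]\otimes x_j\Bigr\|^2
 =\frac{s^2}{\eps^2}
 \Bigl(\Bigl\|\sum_j\gamma_jx_j\Bigr\|^2+\eta\sum_j\norm{x_j}^2\Bigr).
 \label{eq:norm}
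\end{equation}
Let \(T\) be multiplication by \([z]\).  Then \(T^{n+1}=0\), and
\(f(T)\) is multiplication by \([f]\).

Let \(f\) be as in \eqref{eq:jet}.  For \(x\) in the first summand,
\eqref{eq:clifford} and \eqref{eq:norm} give
\[
 \norm{f(T)x}^2
 \leq s^2(2+\eta)\sum_j|c_j|^2\norm{x}^2
 \leq(1-\eta)^2t^2(1+C\eps)^2\norm{x}^2.
\]
The second summand is invariant under multiplication by each \([g_j]\).
The norms of these restricted operators do not depend on \(\eps\),
because \(\eps\) enters \eqref{eq:norm} only as an overall factor.  By
\eqref{eq:jet}, the restriction of \(f(T)\) to the second summand has
norm at most \(C\eps\).  Hence
\[
 \norm{f(T)}\leq(1-\eta)t(1+C\eps)+C\eps,
\]
and \eqref{eq:margin} holds for small \(\eps\).

\smallskip
\emph{A matrix-valued test function.}
Let \(\overline{\gamma_j}\) be the entrywise conjugate of \(\gamma_j\),
and put
\[
 F=\eps\sum_{j=1}^ng_j\overline{\gamma_j}.
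\]
On the circle \(|z-a_j|=\eps\) we have \(\eps|g_j|\leq1+C\eps\), and
\(\eps|g_k|\leq C\eps\) for \(k\neq j\).  By the maximum principle,
\(\norm{F}_{X_\eps}\leq1+C\eps\).  Let \((v_a)\) be the standard basis
of \(\CC^m\), and consider the unit vector
\[
 \xi=m^{-1/2}\sum_av_a\otimes v_a
 \in\CC^m\otimes\CC^m\subset\HH\otimes\CC^m.
\]
It is fixed by every \(\gamma_j\otimes\overline{\gamma_j}\).  Since
\(F(T)\xi=\eps\sum_j[g_j]\otimes(I\otimes\overline{\gamma_j})\xi\), the
definition \eqref{eq:norm} gives
\[
 \norm{F(T)\xi}
 \geq s\Bigl\|\sum_j(\gamma_j\otimes\overline{\gamma_j})\xi\Bigr\|=sn.
\]
Thus \(K_\cb(X_\eps,T)\geq sn/(1+C\eps)\), which exceeds \(K\) for small
\(\eps\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}\textup{(b)}]
Apply Theorem~\ref{thm:small-holes} with \(t=1\).  By
Lemma~\ref{lem:one-point}, \(X_\eps\) is a spectral set for \(T\).  The
M\"obius map \(\psi(z)=\eps/(z-a_n)\) carries \(X_\eps\) onto the closed
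unit disc with \(n-1\) circular holes.  Composition with \(\psi\) shows
that this set is spectral for \(\psi(T)\), and that
\(K_\cb(\psi(X_\eps),\psi(T))=K_\cb(X_\eps,T)>K\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
For \(n\geq1\), let \(B_n\) be the closed disc with centre
\(p_n=2^{-n}\) and radius \(r_n=2^{-n-2}\).  These discs are pairwise
disjoint and lie in \(\DD\).  Apply Theorem~\ref{thm:small-holes} with
\(n\) real points \(a_j\), with \(t=1/2\), and with \(K=\sqrt n/4\).
Transport the resulting set and matrix by the map
\(z\mapsto p_n+\lambda z\), with \(\lambda>0\) small.  We obtain a set
\(X_n\subset\sph\) and a matrix \(T_n\), with
\(\sigma(T_n)=\{p_n\}\subset X_n\), such that:
\begin{itemize}
\item the \(n\) holes of \(X_n\) lie in \(\{|z-p_n|<r_n/4\}\), and
\(\norm{T_n-p_nI}\leq r_n/4\);
\item \(\norm{g(T_n)}\leq\frac12\norm{g}_{X_n}\) for all rational \(g\)
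with poles off \(X_n\) and \(g(p_n)=0\);
\item \(K_\cb(X_n,T_n)>\sqrt n/4\).
\end{itemize}
Put
\[
 X=\overline\DD\cap\bigcap_{n\geq1}X_n,
 \qquad
 T=\bigoplus_{n\geq1}T_n.
\]
The set \(X\) has the required form.  As \(\norm{T_n}\to0\), the
operator \(T\) is compact, and
\(\sigma(T)=\{0,p_1,p_2,\ldots\}\subset X\).  Since \(X\subset X_n\), we
have \(K_\cb(X,T)\geq K_\cb(X_n,T_n)\) for every \(n\), so
\(K_\cb(X,T)=\infty\).

It remains to prove that \(X\) is a spectral set for each \(T_n\).  Let
\(f\) be rational with poles off \(X\), with \(\norm{f}_X\leq1\) and
\(f(p_n)=0\).  By partial fractions, \(f=g+h\), where \(g\) has poles
only in the holes of \(X_n\), the function \(h\) has no poles in
\(B_n\), and \(g(p_n)=h(p_n)=0\).  Write
\[
 h(z)=\sum_{k\geq1}h_k(z-p_n)^k,\qquad z\in B_n.
\]
The Laurent series of \(g\) on \(\partial B_n\) contains no positive
powers.  So the \(h_k\) are Laurent coefficients of \(f\) on
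\(\partial B_n\subset X\), and \(|h_k|\leq r_n^{-k}\).  It follows that
\[
 \norm{h(T_n)}\leq\sum_{k\geq1}4^{-k}=\tfrac13,
\]
and likewise that \(|h|\leq\frac13\) on \(\partial X_n\).  As
\(\partial X_n\subset X\), the maximum principle gives
\(\norm{g}_{X_n}\leq\frac43\).  Therefore
\[
 \norm{f(T_n)}\leq\tfrac12\cdot\tfrac43+\tfrac13=1,
\]
and Lemma~\ref{lem:one-point} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abstract}]
We combine Theorem~\ref{thm:sqrt}(a) with the argument of Ransford and
Schwenninger \cite{RS}; see also \cite{COR}.  Fix \(m\) and put
\(K=\norm{\theta_m}<\infty\).  Let \(F=[f_{ab}]\) have norm at most one,
and put \(G=[\alpha(f_{ba})]\).  For \(z\in X\), the linear functional
\(f\mapsto\overline{\alpha(f)(z)}\) has norm, and hence completely
bounded norm, at most \(\norm{\alpha}\).  It sends \(F\) to \(G(z)^*\),
so \(\norm{G}_X\le\norm{\alpha}\).  With \(A=\theta_m(F)\) we have
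\(A^*=2\Phi_m(F)^*-\theta_m(G)\), and thus
\[
 AA^*A=2A\,\Phi_m(F)^*A-\theta_m(FGF).
\]
Taking norms and then the supremum over \(F\) gives
\(K^3\leq2\sqrt{2n-1}\,K^2+\norm{\alpha}K\), which is the stated bound.

For the remaining assertions, fix \(p\in X\) and let
\(\alpha(f)=\overline{f(p)}\,1\).  Then \eqref{eq:symmetrised} is
contractive whenever \(\theta\) is.  Now take for \(\theta\) the
functional calculi provided by Theorems~\ref{thm:sqrt}(b)
and~\ref{thm:counterexample}.
\end{proof}

\begin{remark}
For \(n=3\), one may take the Pauli matrices for the \(\gamma_j\).
Since \(\sqrt{3/2}>1\), Theorem~\ref{thm:small-holes} then gives an
elementary proof, with an \(8\times8\) matrix, that rational dilation
fails on some triply connected domain, as first shown in \cite{AHR,DM}.
For \(n=2\) the lower bound is \(1\), in agreement with Agler's theorem.
The exact best constant in Theorem~\ref{thm:sqrt} is not determined
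here for \(n\geq3\).
\end{remark}

\end{document}
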